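# Wallace's problems on semigroups on cells and spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve two problems posed by A. D. Wallace in 1961. First, for $n\ge2$ no continuous associative multiplication on the closed $n$-cell has exactly the boundary points as its idempotents. Second, for every $n\ge2$ the $n$-sphere carries a continuous associative multiplication with a zero in which every element is a product. In fact, a closed connected manifold carries such a multiplication if and only if it is not the circle. On spheres of dimension at least three the multiplication can be piecewise linear. On a closed connected manifold of positive dimension it is never $C^1$.

## 1. Introduction

A *semigroup* is a nonempty Hausdorff space $S$ with a continuous associative multiplication $m$. We write $E$ for its set of idempotents. A *zero* is an element $0$ with $0S=S0=\{0\}$. The multiplication is *surjective* if $SS=S$.

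The founding question of the subject is how the topology of $S$ constrains its multiplication [W2]. With an identity, the constraints are strong: a monoid on a closed connected manifold is a group [W1]. Without an identity much less is known. Bonzio and Loi [BL] recently returned to this setting. They use the fact that all right translations of a path-connected semigroup are homotopic to define its fundamental semigroup, and they solve the lifting problem for universal covers.

We settle two classical test problems for semigroups without identity. Both come from Wallace's list [W3].

**The cell problem.** For $n\ge2$, is there a semigroup on the closed $n$-cell whose idempotents are exactly the boundary points?

**The sphere problem.** Is there a semigroup on the $n$-sphere with a zero and with surjective multiplication?

### Previous results

For $n=1$, the interval $[0,1]$ under ordinary multiplication has the property in the cell problem. Lester (Hudson) [L, H1] studied semigroups on higher-dimensional cells with prescribed multiplication on the boundary. For example, [L] treats the two-cell when $xy=x$ on the boundary and the only interior idempotent is a zero.

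Koch and Wallace [KW2] proved that a surjective associative multiplication on the circle is a group law or one of $xy=x$, $xy=y$. So the sphere problem has a negative answer for $n=1$. Hudson [H2] constructed a non-acyclic continuum semigroup with a zero and $S=ESE$.

The two-dimensional case was studied by Cohen and Koch [CK] and by McCharen [M1, M2]. The best result I know there assumes $S=ESE$, which is stronger than surjectivity. Under that hypothesis, a semigroup on a continuum that is finitely floored in dimension two, such as a closed surface, has no proper ideal [M1].

I know of no earlier solution of either problem for any $n\ge2$.

### New results

**Theorem A.** *Let $n\ge2$, and let $S$ be a semigroup on the closed $n$-cell in which every boundary point is idempotent. Then either every point of $S$ is idempotent, or the minimal ideal of $S$ lies in the interior. In both cases there is an interior idempotent. Thus the cell problem has a negative answer for every $n\ge2$.*

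Both alternatives occur. The cube under coordinatewise minimum gives the first, and the unit ball with $xy=|y|\,x$ gives the second.

A *Peano continuum* is a compact, connected, locally connected metrizable space.

**Theorem B.** *Let $S$ be a Peano continuum containing an open subset homeomorphic to $\mathbb R^n$ for some $n\ge2$. Then $S$ admits a continuous, associative, surjective multiplication with a zero.*

This covers every compact connected manifold or polyhedron of dimension at least two. Together with the Koch–Wallace theorem, it gives a complete classification for closed manifolds.

**Corollary.** *A closed connected manifold admits a continuous, associative, surjective multiplication with a zero if and only if it is not the circle. In particular, the sphere problem has a positive answer for every $n\ge2$.*

The last theorem shows where this flexibility stops. Part (b) is a short complement that uses classical arguments. For a related $C^1$ rigidity phenomenon, see [BLZ].

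**Theorem C.**

*(a) For $n\ge3$, the $n$-sphere has a piecewise linear, associative, surjective multiplication with a zero.*

*(b) Let $S$ be a semigroup on a closed connected $n$-manifold, $n\ge1$. Suppose that either $S$ is smooth and $m$ is surjective and $C^1$, or $m$ induces a surjection onto $H_n(S;\mathbb Z/2)$. Then $S$ has no proper ideal, and hence no zero.*

The proof of Theorem A uses the homotopy of translations, as in [BL]. We use it in every homological degree, and apply it to a left ideal that need not be compact. In contrast, the multiplications of Theorem B factor through a product of two trees. They are null-homotopic, so homotopy invariants such as the fundamental semigroup cannot distinguish them from a constant multiplication.

## 2. The cell problem

Homology is singular homology with coefficients in $\mathbb Z/2$. A nonempty space is *acyclic* if its reduced homology vanishes. In particular, an acyclic space is path-connected.

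**Lemma 2.1.** *Let $J$ be a path-connected semigroup and $k\in J$. Suppose that both translations $y\mapsto ky$ and $y\mapsto yk$ induce zero on $\widetilde H_*(J)$. Then for every nonempty set $V$ of idempotents of $J$, the inclusion $\iota:V\to J$ induces zero on reduced homology.*

*Proof.* We use the degree induction familiar from Hopf algebras. Degree zero follows from path-connectedness.

Let $z\in H_q(V)$ with $q\ge1$. By the Künneth theorem, the image of $z$ under the diagonal map is a sum $\sum z'\times z''$ of cross products of homogeneous classes. Since $v=vv$ on $V$,
$$\iota_*z=\sum m_*(\iota_*z'\times\iota_*z'').$$
If $z'$ and $z''$ both have positive degree, the corresponding term vanishes by induction. If $z'$ has degree zero, then $\iota_*z'$ is a multiple of $[k]$. The term is then a multiple of the image of $\iota_*z''$ under left translation by $k$, so it vanishes. The case $\deg z''=0$ is symmetric. ∎

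The next theorem needs no compactness or dimension hypothesis on $S$.

**Theorem 2.2.** *Let $S$ be an acyclic semigroup, and let $\Sigma\subset E$ be homeomorphic to a sphere of dimension $r\ge1$. Let $x\in S$ satisfy $x^2\ne x$. If $x\notin SkS$ for some $k\in\Sigma$, then $[\Sigma]=0$ in $H_r(S\setminus\{x\})$.*

*Proof.* Put $S'=S\setminus\{x\}$. The sets $kS$ and $Sk$ are retracts of $S$, so they are acyclic. Both lie in $SkS\subset S'$.

**Step 1: two open covers of $\Sigma$.** Define
$$U=\{a\in\Sigma:x\notin aS\},\qquad U'=\{a\in\Sigma:x\notin a\Sigma\},$$
$$V=\{b\in\Sigma:x\notin Sb\},\qquad V'=\{b\in\Sigma:x\notin \Sigma b\}.$$
Then $k\in U\subset U'$ and $k\in V\subset V'$. For an idempotent $a$, the condition $x\in aS$ is equivalent to $ax=x$. Hence $U$ is open in $\Sigma$, and similarly so is $V$. The sets $U'$ and $V'$ are open because $\Sigma$ is compact.

We claim that
$$U\cup V'=\Sigma=U'\cup V.\tag{1}$$
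If $b\in\Sigma\setminus(U\cup V')$, then $bx=x$, and $x=ab$ for some $a\in\Sigma$. This gives $x^2=abx=ax=x$, a contradiction. The second equality is symmetric.

**Step 2: a relative class.** For open sets $A,B\subset\Sigma$, put $W(A,B)=(A\times\Sigma)\cup(\Sigma\times B)$. The relative Künneth theorem gives a natural isomorphism
$$H_*(\Sigma\times\Sigma,W(A,B))\cong H_*(\Sigma,A)\otimes H_*(\Sigma,B).$$

Let $\Delta\subset\Sigma\times\Sigma$ be the diagonal, and put $Z=\Delta\cup(\{k\}\times\Sigma)\cup(\Sigma\times\{k\})$. Since $r\ge1$, the class
$$\zeta=[\Delta]+[\{k\}\times\Sigma]+[\Sigma\times\{k\}]\in H_r(Z)$$
vanishes in $H_r(\Sigma\times\Sigma)$. Choose $\tau\in H_{r+1}(\Sigma\times\Sigma,Z)$ with $\partial\tau=\zeta$.

By (1), $Z$ lies in both $W(U,V')$ and $W(U',V)$, and hence in $W(U',V')$. Let $\tau'$ be the image of $\tau$ in $H_*(\Sigma,U')\otimes H_*(\Sigma,V')$.

Multiplication is a map of pairs $(\Sigma\times\Sigma,W(U',V'))\to(S,S')$. It carries $[\Delta]$ to $[\Sigma]$. It carries the other two summands of $\zeta$ into the acyclic subsets $kS$ and $Sk$ of $S'$. Therefore
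$$\partial\, m_*\tau'=[\Sigma]\quad\text{in }H_r(S').$$
It remains to show that $m_*\tau'=0$.

**Step 3: combining the two covers.** Put $\mathcal A=H_*(\Sigma,U')$ and $\mathcal B=H_*(\Sigma,V')$. Let $\mathcal A_0\subset\mathcal A$ and $\mathcal B_0\subset\mathcal B$ be the images of $H_*(\Sigma,U)$ and $H_*(\Sigma,V)$. The two inclusions $Z\subset W(U,V')$ and $Z\subset W(U',V)$ give
$$\tau'\in(\mathcal A_0\otimes\mathcal B)\cap(\mathcal A\otimes\mathcal B_0)=\mathcal A_0\otimes\mathcal B_0.$$
The equality holds because the coefficients form a field. So it suffices to prove that
$$m_*(\alpha\times\gamma)=0\ \text{ in }H_*(S,S')\qquad\text{for all }\alpha\in H_*(\Sigma,U),\ \gamma\in H_*(\Sigma,V).\tag{2}$$

**Step 4: a left ideal.** Let $J=SV\cup SkS$. This is a left ideal that contains $V$ and omits $x$. It is path-connected, because $SkS$ is path-connected and each $Sb$ is path-connected and contains $kb\in SkS$.

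The two translations of $J$ by $k$ factor through the acyclic subsets $kS$ and $Sk$ of $J$. By Lemma 2.1, the map $\widetilde H_*(V)\to\widetilde H_*(J)$ is zero. Since $S$ is acyclic, the boundary map $H_q(S,J)\to\widetilde H_{q-1}(J)$ is an isomorphism. By naturality, the map
$$H_*(\Sigma,V)\longrightarrow H_*(S,J)$$
is therefore zero.

Finally, $x\notin US\cup\Sigma J$. So multiplication on the product of pairs factors as
$$(\Sigma,U)\times(\Sigma,V)\longrightarrow(\Sigma,U)\times(S,J)\longrightarrow(S,S').$$
Naturality of the cross product now gives (2). ∎

*Proof of Theorem A.* A compact semigroup has a unique minimal ideal $K$, and $K$ is the union of the sets $eSe$ with $e\in E\cap K$, each of which is a group [W2, HM]. Each $eSe$ is a retract of the cell, so it has the fixed point property. Translation by a nonidentity element of a group has no fixed point. Hence these groups are trivial, and $K\subset E$.

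Suppose that $K$ contains a boundary point $k$, and that some $x\in S$ is not idempotent. Then $x$ is an interior point, and $x\notin SkS$ because $SkS\subset K\subset E$. By Theorem 2.2, the boundary sphere is null-homologous in $S\setminus\{x\}$. This is false, since $S\setminus\{x\}$ retracts onto that sphere.

Thus either $E=S$, or the nonempty set $K\subset E$ lies in the interior. ∎

## 3. An explicit multiplication in dimensions at least three

*Proof of Theorem C(a).* Let $\|\cdot\|$ be the maximum norm. Realize the $n$-sphere as the boundary of a convex polytope:
$$S=\{(x,z)\in\mathbb R^{n-1}\times\mathbb R^2:\|x\|+\|z\|=1\}.$$
The fibre over $x$ is a square of perimeter $8(1-\|x\|)$. For $\|x\|\le u\le1$, let $\Phi(x,u)\in S$ be the point of this fibre reached by starting at its upper right corner and travelling counterclockwise a distance $8(u-\|x\|)$. Then $\Phi$ is a piecewise linear map onto $S$.

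Let $[x]_u$ be the vector obtained by replacing each coordinate of $x$ by the nearest point of $[-u,u]$. Put
$$\mu(x,y)=\max\{0,\min\{x_{n-1},y_1\}\},$$
and define
$$(x,z)\cdot(y,z')=\Phi\big([(x_1,\dots,x_{n-2},y_{n-1})]_u,\ u\big),\qquad u=\mu(x,y).$$
This multiplication is piecewise linear, and $\Phi(0,0)$ is a zero.

Take three points lying over $x,y,w\in\mathbb R^{n-1}$. Since $n\ge3$, the first and last coordinates of $\mathbb R^{n-1}$ are distinct. Substitution shows that both bracketings of the triple product equal
$$\Phi\big([(x_1,\dots,x_{n-2},w_{n-1})]_v,\ v\big),\qquad v=\min\{\mu(x,y),\mu(y,w)\}.$$
So the multiplication is associative.

It is surjective because $\Phi(x,u)$ is the product of any point over $(x_1,\dots,x_{n-2},u)$ with any point over $(u,0,\dots,0,x_{n-1})$. ∎

## 4. Proof of Theorem B

The general case, including the two-sphere, needs a different construction. We map $S$ onto a tree, and the product of two points depends only on their images in the tree. Associativity will follow from one "balancing" condition on the position of a product within its fibre. This condition imposes no restriction at the pairs of ends that we use. We arrange that enough such pairs lie over each point of the tree to fill the fibre.

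### 4.1. A tree with a depth function

Let $T$ be the infinite rooted binary tree, compactified by its Cantor set of ends $C=\{0,1\}^{\mathbb N}$. Its vertices $v_w$ are indexed by finite binary words, and its root is $o=v_\varnothing$.

For $w\neq\varnothing$, let $w^-$ be $w$ with its last letter removed. Let $\varepsilon_w:[0,1]\to T$ be the edge from $v_{w^-}$ to $v_w$; we also write $\varepsilon_w$ for its image. Let $T_w$ be the set of points whose arc to the root contains $v_w$, and put $C_w=C\cap T_w$.

The *spine* $L$ is the arc from $o$ to the end $\omega=000\cdots$. For $j\ge0$, the *branch* $H_j=\varepsilon_{0^j1}\cup T_{0^j1}$ meets $L$ at $v_{0^j}$. Put
$$X=L\cup\bigcup_{j\text{ even}}H_j,\qquad Y=L\cup\bigcup_{j\text{ odd}}H_j.$$
These are closed subtrees, with $X\cup Y=T$ and $X\cap Y=L$. Let $C_X=(C\cap X)\setminus\{\omega\}$ and $C_Y=(C\cap Y)\setminus\{\omega\}$.

For an end $c=0^j1c_1c_2\cdots$, define
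$$\xi(c)=\sum_{i\ge1}c_{2i-1}2^{-i},\qquad \ell(c)=\sum_{i\ge1}c_{2i}2^{-i},\qquad d(c)=\frac1{j+12+2\xi(c)}.$$
Set $d(\omega)=0$. Then $d$ is continuous on $C$, and $\ell$ is continuous on $C\setminus\{\omega\}$. Extend $d$ to the vertices by
$$d(v_w)=\max_{C_w}d+\eta_{|w|},\qquad \eta_k=\frac1{2(k+12)},$$
and then linearly over the edges.

We call $d$ the *depth*. It is continuous on $T$ and strictly increases along every arc towards the root. We have
$$d(v_{0^j})=\frac3{2(j+12)},\qquad R:=d(o)=\frac18.$$
Give each edge a length equal to the difference of the depths of its endpoints. Then $\operatorname{diam}T_w\to0$ uniformly as $|w|\to\infty$, and the path metric induces the topology of $T$.

We record three properties.

**(T1)** Every $b\in H_j$ satisfies
$$2d(b)\ge\frac2{j+14}>\frac3{2(j+11)}.$$
The last number is at least the depth of $v_{0^j}$, and at least the depth of its parent when $j\ge1$.

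**(T2)** For every $t\in(0,1/13]$ and $u\in[0,1]$, each of $C_X$ and $C_Y$ contains an end $c$ with $d(c)=t$ and $\ell(c)=u$. Indeed, $(d,\ell)$ maps the ends of $H_j$ onto $[\frac1{j+14},\frac1{j+12}]\times[0,1]$.

**(T3)** If $w$ has length $k$ and begins with $0^j1$, the oscillation of $d$ on $C_w$ is at most $2^{-(k-j-1)/2}$. For fixed $j$, this is at most $\eta_k/4$ for all large $k$.

For $b\in T$ and $t\ge0$, let $b+t$ be the point of depth $\min\{d(b)+t,R\}$ on the arc from $b$ to $o$. This defines a continuous action of $([0,\infty),+)$ that preserves $X$ and $Y$. We have $b+R=o$, and by (T1),
$$b+t\in L\quad\text{whenever }t\ge d(b).\tag{3}$$

Call a map $f$ defined on $X\times Y$ *balanced* if
$$f(x+t,y)=f(x,y+t)\qquad(x\in X,\ y\in Y,\ t\ge0).$$

### 4.2. Reduction to a lifting problem

Define $\beta:X\times Y\to T$ by
$$\beta(x,y)=\begin{cases}x+d(y),&d(x)\ge d(y),\\ y+d(x),&d(x)\le d(y).\end{cases}$$
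When $d(x)=d(y)$, both expressions give the same point of $L$, by (3). So $\beta$ is well defined and continuous.

Let $\rho_X:T\to X$ fix $X$ and send each point of $Y$ to the point of $L$ of the same depth. Define $\rho_Y:T\to Y$ symmetrically. These are continuous retractions that preserve depth, and $(\rho_X,\rho_Y)$ is injective. By (3),
$$\rho_X\beta(x,y)=x+d(y),\qquad \rho_Y\beta(x,y)=y+d(x).\tag{4}$$
The right-hand sides are balanced, so $\beta$ is balanced.

The following is a variant of Rees's sandwich construction.

**Lemma 4.1.** *Let $\pi:S\to T$ be a continuous surjection. Suppose that $\phi:X\times Y\to S$ is a continuous balanced surjection with $\pi\phi=\beta$. Put $p=\rho_X\pi$ and $q=\rho_Y\pi$. Then*
$$ab=\phi(p(a),q(b))$$
*is a continuous, associative, surjective multiplication on $S$ with a zero.*

*Proof.* Continuity is clear. The multiplication is surjective because $p$, $q$ and $\phi$ are.

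Let $a,b,c\in S$, and put $t=d(\pi(b))=d(p(b))=d(q(b))$. By (4), $p(ab)=p(a)+t$ and $q(bc)=q(c)+t$. Since $\phi$ is balanced,
$$(ab)c=\phi(p(a)+t,q(c))=\phi(p(a),q(c)+t)=a(bc).$$

Put $0=\phi(o,o)$. Then $p(0)=q(0)=o$. Moreover $\phi(o,y)=\phi(o+R,y)=\phi(o,y+R)=0$, and likewise $\phi(x,o)=0$. So $0$ is a zero. ∎

It remains to construct $\pi$ and $\phi$.

### 4.3. Prescribing balanced functions on pairs of ends

**Lemma 4.2.** *Let $Z\subset C_X\times C_Y$ be compact, and let $O$ be an open neighbourhood of $Z$ in $X\times Y$. Every continuous function $Z\to[0,1]$ extends to a continuous balanced function $X\times Y\to[0,1]$ that vanishes outside $O$.*

*Proof.* For a nonempty word $w$ of length $k$, define $\alpha_w:T\to[0,\eta_k]$ by
$$\alpha_w(b)=\begin{cases}\min\{d(b)-\min_{C_w}d,\ \eta_k\},&b\in T_w,\\ \eta_k,&b\notin T_w.\end{cases}$$
The frontier of $T_w$ is $\{v_w\}$, and $\alpha_w(v_w)=\eta_k$. So $\alpha_w$ is continuous. Motion towards the root never enters $T_w$ from outside, and leaves it only through $v_w$. Hence
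$$\alpha_w(b+t)=\min\{\alpha_w(b)+t,\eta_k\}.$$
It follows that, for words $w,w'$ of length $k$, the continuous function
$$\chi_{w,w'}(x,y)=\min\Big\{1,\ \frac2{\eta_k}\max\{0,\ \eta_k-\alpha_w(x)-\alpha_{w'}(y)\}\Big\}$$
is balanced. It vanishes outside the box $T_w\times T_{w'}$. For fixed $k$, these boxes are pairwise disjoint.

The two projections of $Z$ meet only finitely many branches. So for all large $k$, each box that meets $Z$ lies in $O$, and by (T3) its function $\chi_{w,w'}$ equals $1$ on $C_w\times C_{w'}$.

Let $g$ be a continuous real function on $Z$. For each box that meets $Z$, multiply $\chi_{w,w'}$ by one value taken by $g$ in that box, and add the results. For large $k$ this gives a continuous balanced function that vanishes outside $O$, has supremum norm at most $\|g\|_\infty$, and approximates $g$ on $Z$ as closely as we wish.

Apply this first to the given function and then to the successive errors, making the $i$-th error at most $2^{-i}$. The resulting series converges uniformly to a continuous balanced extension that vanishes outside $O$. Finally, compose with the nearest-point retraction $\mathbb R\to[0,1]$. ∎

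### 4.4. Mapping the space onto the tree

Identify an open subset of $S$ with $\mathbb R^n$, $n\ge2$. Let $D$ be its closed unit ball and $\Theta=\partial D$. Put
$$\Theta_i=\{\theta\in\Theta:(-1)^i\theta_1\ge0\}\quad(i=0,1),\qquad \theta^*=(0,1,0,\dots,0)\in\Theta_0\cap\Theta_1.$$

Let $D_i$ be the closed ball of radius $1/4$ centred at $((-1)^i/4,0,\dots,0)$. These two balls lie in the interior of $D$ and touch at the origin. Choose similarities $g_i$ with $g_i(D)=D_i$ that send $\theta^*$ to the origin. For $w=w_1\cdots w_k$, put $g_w=g_{w_1}\circ\cdots\circ g_{w_k}$ and $D_w=g_w(D)$.

We have $D_0\cup D_1=\{r\theta:\theta\in\Theta,\ 0\le r\le|\theta_1|/2\}$. Hence
$$F(s,\theta)=\big(1-s+\tfrac12s|\theta_1|\big)\theta$$
maps $[0,1]\times\Theta$ onto the *shell* $A=D\setminus(\operatorname{int}D_0\cup\operatorname{int}D_1)$. It satisfies $F(0,\theta)=\theta$ and $F(\{1\}\times\Theta_i)=\partial D_i$. The parameter $s$ is determined by the point $F(s,\theta)$, so by compactness it is a continuous function on $A$.

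Put $S_0=(S\setminus\operatorname{int}D)\cup A$. The space $S\setminus\operatorname{int}D$ is compact and locally connected. It is connected because $S$ and $\partial D$ are. Thus $S_0$ is a union of two intersecting Peano continua, and is itself a Peano continuum.

For $c\in C$, let $z_c$ be the unique point lying in $D_w$ for all prefixes $w$ of $c$. It is interior to each of these balls, and distinct ends give distinct points. The space $S$ is the union of $S_0$, the shells $g_w(A)$ with $w\ne\varnothing$, and the points $z_c$. Define
$$\pi(S_0)=\{o\},\qquad \pi(g_wF(s,\theta))=\varepsilon_w(s),\qquad \pi(z_c)=c.$$

These definitions agree on overlaps. Away from the points $z_c$, the pieces form a locally finite closed cover, so $\pi$ is continuous there. It is continuous at each $z_c$ because $\pi(D_w)\subset T_{w^-}$.

Since $g_{wi}(\theta^*)$ is the centre of $D_w$, the formulas
$$\sigma(\varepsilon_w(s))=g_wF(s,\theta^*),\qquad \sigma(c)=z_c$$
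define a section $\sigma:T\to S$ of $\pi$. It is continuous at the ends because $\sigma(T_w)\subset D_w$. In particular, $\pi$ is surjective.

For each word $w$, define compact sets $I_w\subset\Gamma_w\subset T$ as follows.

- If $|w|\ge2$, let $\Gamma_w=\varepsilon_{w^-}\cup\varepsilon_w$, and let $I_w$ be the arc between the midpoints of these two edges.
- If $|w|=1$, let $\Gamma_w=\varepsilon_w$ and $I_w=\varepsilon_w([0,\frac12])$.
- Let $\Gamma_\varnothing=I_\varnothing=\{o\}$.

For $w\ne\varnothing$ and $c\in C_w$, the set $\Gamma_w$ is a neighbourhood of $I_w$ within the arc from $c$ to $o$.

**Lemma 4.3.** *There are continuous maps $\psi_w:\Gamma_w\times[0,1]\to S$ such that:*

1. *$\pi\psi_w(b,u)=b$ and $\psi_w(b,0)=\sigma(b)$;*
2. *for $w\neq\varnothing$, the image of $\psi_w$ lies in $D_{w^-}$;*
3. *the union of the sets $\psi_w(I_w\times[0,1])$ is dense in $S$.*

*Proof.* By the Hahn–Mazurkiewicz theorem, a Peano continuum is the image of a path starting at any prescribed point. Let $\psi_\varnothing(o,\cdot)$ be a path onto $S_0$ starting at $\sigma(o)$.

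Choose paths $\kappa_i$ onto $\Theta_i$ starting at $\theta^*$. Put $\kappa_i'(u)=g_i^{-1}F(1,\kappa_i(u))$. This is a path onto $\Theta$, also starting at $\theta^*$. For a word $w$ with last letter $i$, define
$$\psi_w(\varepsilon_w(s),u)=g_wF(s,\kappa_i'(u)),\qquad \psi_w(\varepsilon_{w^-}(s),u)=g_{w^-}F(s,\kappa_i(u)).$$
The second formula is omitted when $|w|=1$. The two formulas agree over $v_{w^-}$, and properties 1 and 2 follow directly.

For $w\ne\varnothing$, the part $s\le\frac12$ of the shell $g_w(A)$ is covered by $\psi_w(I_w\times[0,1])$. The part $s\ge\frac12$ is covered by the corresponding sets for $w0$ and $w1$. So the union in property 3 contains $S_0$ and all the shells, and is dense. ∎

### 4.5. Assigning pairs of ends to the maps $\psi_w$

**Lemma 4.4.** *There are compact sets $Z_w\subset C_X\times C_Y$, continuous functions $\ell_w:Z_w\to[0,1]$, and pairwise disjoint open sets $O_w\supset Z_w$ in $X\times Y$, indexed by all words $w$, such that*
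$$(\beta,\ell_w)(Z_w)=I_w\times[0,1]\qquad\text{and}\qquad\beta(O_w)\subset\Gamma_w.$$

*Proof.* There are three cases. In each, $Z_w$ is defined by closed conditions that bound both depths away from zero, so it is compact.

*Case 1: $w$ begins with $0^j1$.* Let $c_w=w1000\cdots\in C_w$. Distinct words give distinct ends $c_w$. Suppose first that $j$ is even, so that $c_w\in C_X$. Put
$$Z_w=\{(c_w,y):y\in C_Y,\ d(c_w)+d(y)\in d(I_w)\},\qquad \ell_w(x,y)=\ell(y).$$
By (T1), every $t\in d(I_w)$ satisfies $d(c_w)<t<2d(c_w)$. Therefore
$$0<t-d(c_w)<d(c_w),\qquad t-d(c_w)<t/2\le 1/16.$$
So $d(x)>d(y)$ on $Z_w$, and there $\beta(x,y)=c_w+d(y)$. By (T2), $(\beta,\ell_w)$ maps $Z_w$ onto $I_w\times[0,1]$.

Choose a prefix $w'$ of $c_w$ with $d(v_{w'})<\min d(I_w)$. For $(x,y)$ close enough to $Z_w$, we have $x\in T_{w'}$, $d(x)>d(y)$ and $d(x)+d(y)>d(v_{w'})$. Then $\beta(x,y)=x+d(y)$ lies on the arc from $c_w$ to $o$. By continuity it is also close to $I_w$. Hence $\beta$ maps a neighbourhood of $Z_w$ into $\Gamma_w$.

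If $j$ is odd, interchange the roles of $X$ and $Y$. In that case $d(x)<d(y)$ on $Z_w$.

*Case 2: $w=0^j$ with $j\ge1$.* Put
$$Z_w=\{(x,y)\in C_X\times C_Y:\ d(x)=d(y),\ 2d(x)\in d(I_w),\ \ell(x)=1/j\},$$
and $\ell_w(x,y)=\ell(y)$. On $Z_w$, the point $\beta(x,y)$ is the point of $L$ of depth $2d(x)$. By (T2), $(\beta,\ell_w)$ maps $Z_w$ onto $I_w\times[0,1]$.

By (T1), on $Z_w$ the sum $d(x)+d(y)$ strictly exceeds the depths at which the branches containing $x$ and $y$ meet $L$. This remains true nearby. So $\beta$ maps a neighbourhood of $Z_w$ into $L$, and a smaller neighbourhood into $\Gamma_w$.

*Case 3: $w=\varnothing$.* Put
$$Z_\varnothing=\{(x,y)\in C_X\times C_Y:d(x)=d(y)=1/13\},\qquad \ell_\varnothing(x,y)=\ell(y).$$
Since $2/13>R$, we have $\beta=o$ near $Z_\varnothing$. By (T2), $\ell_\varnothing$ maps onto $[0,1]$.

*Disjointness.* The sign of $d(x)-d(y)$ separates the even sets of Case 1, the odd sets of Case 1, and the remaining sets. Within Case 1, sets of the same parity are distinguished by $c_w$. The sets of Case 2 are distinguished by $\ell(x)$. Only $Z_\varnothing$ has $d(x)+d(y)>R$. So the $Z_w$ are pairwise disjoint.

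The continuous function $\min\{d(x),d(y)\}$ has a positive minimum on each $Z_w$. For $|w|\ge2$, its values on $Z_w$ are at most $\operatorname{diam}T_{(w^-)^-}$, which tends to zero as $|w|\to\infty$. Hence each $Z_w$ has positive distance $\delta_w$ from the union of all the others.

Take $O_w$ to be an open neighbourhood of $Z_w$ that lies within distance $\delta_w/3$ of $Z_w$ and is mapped into $\Gamma_w$ by $\beta$. ∎

### 4.6. Construction of the lift

By Lemma 4.2, extend each $\ell_w$ to a continuous balanced function $u_w:X\times Y\to[0,1]$ that vanishes outside $O_w$. At each point, at most one $u_w$ is positive. Define
$$\phi(x,y)=\begin{cases}\psi_w(\beta(x,y),u_w(x,y)),&\text{if }u_w(x,y)>0,\\ \sigma(\beta(x,y)),&\text{if all }u_w(x,y)=0.\end{cases}$$
Then $\pi\phi=\beta$ by Lemma 4.3(1). The map $\phi$ is balanced, because its value is determined by the values of the balanced maps $\beta$ and $u_w$.

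*Continuity.* Let $\phi_k$ be defined in the same way, using only the words of length at most $k$. On the closure of $\{u_w>0\}$, the map $\beta$ takes values in $\Gamma_w$, and all the other functions $u_{w'}$ vanish. There the expression $\psi_w(\beta,u_w)$ is continuous, and it equals $\sigma\beta$ wherever $u_w=0$. By gluing over a finite closed cover, $\phi_k$ is continuous.

The maps $\phi$ and $\phi_k$ differ only at points where $u_w>0$ for some $|w|>k$. At such a point both values lie in $D_{w^-}$, by Lemma 4.3(1) and (2). The diameters of these balls tend uniformly to zero. So $\phi_k\to\phi$ uniformly, and $\phi$ is continuous.

*Surjectivity.* On $Z_w$ we have $\phi=\psi_w(\beta,\ell_w)$. By Lemma 4.4, $\phi(Z_w)=\psi_w(I_w\times[0,1])$. The image of $\phi$ is therefore dense, by Lemma 4.3(3). It is also compact, so it equals $S$.

Lemma 4.1 now proves Theorem B. ∎

**Remark.** The map $d\pi$ is a homomorphism to $[0,R]$ with truncated addition. It follows that the only idempotents are $0$ and $z_\omega$, and that $ESE=\phi(L\times\{\omega\})$ is an arc. So these semigroups do not satisfy the hypothesis $S=ESE$ of McCharen's theorem.

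## 5. Rigidity

*Proof of Theorem C(b).* Let $I$ be an ideal of $S$.

*The $C^1$ case.* For $e\in E$, the map $z\mapsto eze$ is a $C^1$ retraction. Its image $eSe$ is therefore a compact connected submanifold without boundary [F, 3.1.20]. It is a monoid, so by Wallace's theorem [W1] it is a group. This group contains $eIe\subset I$, so $e\in I$. Thus $E\subset I$.

It remains to recall that a compact semigroup with $SS=S$ satisfies $S=SES$ [KW1]. Given $z=z_0$, write $z_{i-1}=a_iz_i$ for all $i\ge1$, and let $y$ be the limit of a subsequence of $(z_i)$. Compactness gives $z\in Sy$ and $y\in Sy$. The nonempty compact semigroup $\{c:cy=y\}$ contains an idempotent $f$. Hence $z\in Sfy\subset I$, and $I=S$.

*The homological case.* Suppose that $[S]=m_*\gamma$. By Poincaré duality, every homology class has the form
$$c\frown[S]=m_*(m^*c\frown\gamma).$$
So the algebra $H_*(S)$, with the product induced by $m$, is spanned by products of two classes. Iterating, $[S]$ is a sum of products of $n+1$ homogeneous classes whose degrees add up to $n$.

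Each such product has a factor of degree zero. Since $S$ is connected, that factor is a multiple of the class of a point of $I$. As $I$ is an ideal, the whole product comes from $H_n(I)$. The fundamental class does not come from any proper subset of $S$, so $I=S$. ∎
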